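\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\DDa}{{\mathfrak D}_{2\,1,\alpha}}
\newcommand{\g}{\mathfrak g}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cut}[2]{\langle #1\rangle_{#2}}

\newcommand{\tg}[1]{\,\begin{tikzpicture}[baseline=-0.6ex,scale=0.36,thick]#1\end{tikzpicture}\,}
\newcommand{\crp}{\draw(-1,1)--(1,-1);\draw(-1,-1)--(-.2,-.2);\draw(.2,.2)--(1,1);}
\newcommand{\crm}{\draw(-1,-1)--(1,1);\draw(-1,1)--(-.2,.2);\draw(.2,-.2)--(1,-1);}
\newcommand{\picT}{\tg{\crp}}
\newcommand{\picXp}{\tg{\crp\draw(-.65,-.65)--(.65,-.65);}}
\newcommand{\picXm}{\tg{\crm\draw(-.65,-.65)--(.65,-.65);}}
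\newcommand{\picU}{\tg{\draw(-1,1)..controls(-.1,.5)and(-.1,-.5)..(-1,-1);
  \draw(1,1)..controls(.1,.5)and(.1,-.5)..(1,-1);}}
\newcommand{\picH}{\tg{\draw(-1,1)--(-.45,0)--(-1,-1);\draw(1,1)--(.45,0)--(1,-1);\draw(-.45,0)--(.45,0);}}
\newcommand{\picI}{\tg{\draw(-1,1)--(0,.45)--(1,1);\draw(-1,-1)--(0,-.45)--(1,-1);\draw(0,.45)--(0,-.45);}}
\newcommand{\picY}{\tg{\draw(-1,0)--(0,0)--(1,1);\draw(0,0)--(1,-1);}}
\newcommand{\picYs}{\tg{\draw(1,0)--(0,0)--(-1,1);\draw(0,0)--(-1,-1);}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Rq}[theo]{Remark}

\title[The link invariant from $\DDa$]{A short construction of the quantum link invariant from the Lie superalgebra $\DDa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patureau-Mirand obtained an additive two variable link invariant by renormalizing the quantum invariant of the adjoint representation of $\DDa$, which is itself trivial. His proof rests on a computer calculation with a $289\times289$ $R$--matrix. We give a short proof by hand. The skein relation behind the construction is forced by a count of two invariant tensors. We also show that the invariant is a Laurent polynomial.
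\end{abstract}

\maketitle

\section*{Introduction}

The algebras $\DDa$, with $\alpha\in\CC\setminus\{0,-1\}$, form a continuous family in Kac's list of simple Lie superalgebras \cite{Kac}. Their quantum groups \cite{Zou,Th} have a $17$--dimensional adjoint module. The invariant $Q$ attached to this module is $1$ on every link and $0$ on every knotted graph with a trivalent vertex. Patureau-Mirand \cite{PM} showed that one can nevertheless divide $Q$ by its value on the theta graph. He obtained a non-trivial invariant $\Qt$, first of graphs and then of framed links.

The construction depends on a skein relation, the quantum Jacobi relation. In \cite{PM} this relation, the structure of the tensor square and the ring of values all come from a Maple calculation, and the passage to links uses an integration theorem of Stanford \cite{St}. A second route to the graph invariant is due to Geer \cite{G1}. It goes through the Kontsevich integral and Etingof--Kazhdan quantization. Dahiya and Mukhin \cite{DM} recently studied the same tensor square, again by computer.

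We replace the calculation by one observation. The four-ended tensors that change sign under a quarter turn form a space of dimension two, and those that also kill a trivalent vertex form a line. Both sides of the quantum Jacobi relation lie on this line. The dimension is found in the classical limit, by counting the invariants of a subalgebra in $\Lambda^2\DDa$ (Lemma~\ref{count}). The ring of values is read off from the action of the braiding on a highest weight vector. It turns out to be smaller than the ring of \cite{PM}.

The relation itself and the general plan are Patureau-Mirand's: cut at a vertex, move the cut, separate components by crossing changes, and integrate. Deducing skein relations from dimension bounds is Kuperberg's method \cite{Ku}; eigenspaces of rotations are used for this purpose in \cite{MST,SS}. The structure of the classical tensor square is known from Vogel's work \cite{Vo}, and the cyclic vector by which we bound it goes back to \cite{PRV}. Commutativity as the reason why a cut can be moved appears in \cite{GPT}. Cyclic vectors are a standard way to prove integrality of a braiding, cf \cite{Lu}. We integrate with descending diagrams, as in \cite{LM}. No result of \cite{PM} is used below.

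\section{Statement of the results}

A \emph{trivalent tangle} is a framed graph in a ball, that is, the core of an oriented ribbon graph, with trivalent vertices and with ends on the boundary. Circles are allowed. Without ends it is a \emph{knotted trivalent graph}, called \emph{proper} if it has a vertex. Diagrams carry the blackboard framing and are read from left to right, and $GG'$ means $G'$ followed by $G$. We name the tangles
\[
Y=\picY,\quad Y^*=\picYs,\quad T=\picT,\quad U=\picU,
\]
\[
H=YY^*=\picH,\quad I=\picI,\quad X_+=\picXp,\quad X_-=\picXm,
\]
and we put
\[
J=H-I+\tfrac12(X_++X_-).
\]

Let $L$ be the quantum adjoint module, with its bilinear form $\beta$ and its bracket $\gamma$. Coloring edges by $L$ and vertices by $\gamma$ defines the functor $Q$ (Section~\ref{functor}). Its scalars lie in $\KK=\CC((h))$. Set
\[
q=e^{h/2},\qquad (a_1,a_2,a_3)=(-1-\alpha,\,1,\,\alpha),\qquad q_i=q^{a_i},
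\]
and let $A\subset\KK$ be the subring generated by $q_1,q_2,q_3$. It is the group ring of $\ZZ+\ZZ\alpha$, hence factorial. For irrational $\alpha$ it equals $\ZZ[q_1,q_2,q_3]/(q_1q_2q_3=1)$.

\begin{theo}\label{graphs}
There is a unique invariant $\Qt$ of proper knotted trivalent graphs such that
\[
Q(G)=\Qt(\Gamma)\,Q(Y)
\]
whenever $G$ is a trivalent tangle with three ends, placed like those of $Y$, and $\Gamma$ is obtained by joining these ends at a new vertex. For a suitable normalization of $\beta$ and $\gamma$, the values of $\Qt$ lie in $A$.
\end{theo}

Let $w$ denote the sum of the framings of the components of a framed link.

\begin{theo}\label{links}
There is a unique invariant $\Qt$ of framed links which equals $w$ on framed unlinks and satisfies
\[
\Qt(N_T)-\Qt(N_{T^{-1}})=\Qt(N_J),
\]
where the three arguments agree outside a ball in which they are $T$, $T^{-1}$ and $J$. It takes values in $\frac12A$ and does not depend on the normalization of $\beta$ and $\gamma$. It is additive under disjoint union and connected sum, and $\Qt-w$ does not depend on the framing.
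\end{theo}

\begin{Rq}
These are Theorems 1.4 and 1.5 of \cite{PM}, together with the additivity proved there. The ring in \cite{PM} is obtained from $A$ by inverting $2$ and the $q_i^4-q_i^{-4}$, and there too the normalization of $\beta$ and $\gamma$ has to be chosen.

The initial condition in \cite[Theorem 1.5]{PM} is that $\Qt$ vanishes on the unlink. Crossing changes preserve the parity of each framing, so uniqueness also needs a convention for odd framings. Ours is the one used in the proof in \cite{PM}, namely that $\Qt-w$ is an invariant of unframed links.
\end{Rq}

\section{The superalgebra $\DDa$}

Write $\g=\DDa$. It is simple and carries an invariant non-degenerate supersymmetric form $\langle\,,\rangle$. Its even part is $\sll_2\oplus\sll_2\oplus\sll_2$, and its odd part is the tensor product of the three standard representations. Weights are triples, with the pairing $(\lambda,\mu)=\frac12\sum a_i\lambda_i\mu_i$. The simple roots, the highest root and the Weyl vector are given by
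\[
\alpha_1=(1,-1,-1),\quad\alpha_2=(0,2,0),\quad\alpha_3=(0,0,2),\quad
\omega=(2,0,0),\quad2\rho=(-2,2,2).
\]
Permutations and exterior squares follow the sign rule. Let $\Inv^0_n$ be the space of invariant $n$--linear forms on $\g$. By simplicity, $\Inv_1^0=0$ and $\dim\Inv_2^0=1$.

\begin{lem}\label{count}
The space $\Inv_3^0$ has dimension $1$. On $\Inv^0_4$ the cycle $(1234)$ acts as an involution, and its $(-1)$--eigenspace has dimension $2$.
\end{lem}

\begin{proof}
Let $v_\pm\in\g$ be root vectors of weights $\pm\omega$. The vector $v_+\otimes v_-$ generates $\g\otimes\g$: the raising operators produce $v_+\otimes\g$ from it, and the lowering operators then produce everything. This vector is killed by $\mathfrak l=\mathfrak t\oplus\sll_2\oplus\sll_2$, where $\mathfrak t$ is the Cartan subalgebra of the first $\sll_2$. So for every $\g$--module $V$,
\[
\dim\Hom_\g(\g\otimes\g,V)\le\dim V^{\mathfrak l}.
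\]
As an $\mathfrak l$--module, $\g$ is a sum of seven non-isomorphic simple modules,
\[
\g=\mathfrak t\oplus\sll_2\oplus\sll_2\oplus(\CC v_+\oplus\CC v_-)\oplus(W_+\oplus W_-),
\]
where $W_\pm$ is the part of $\g$ with first weight coordinate $\pm1$. The first three summands are even and self-dual through symmetric forms. The others form two dual pairs. Hence $\dim\g^{\mathfrak l}=1$ and $\dim(\Lambda^2\g)^{\mathfrak l}=2$.

The first equality shows that $\langle[x,y],z\rangle$ spans $\Inv^0_3$. The second shows that the $(-1)$--eigenspace of $(34)$ on $\Inv^0_4$ has dimension at most $2$. This eigenspace contains the pairing on $\Lambda^2\g$ induced by $\langle\,,\rangle$, and the form $\langle[x,y],[z,t]\rangle$. They are independent, since the first is non-degenerate on $\Lambda^2\g$ and the second has rank $17$. So they are a basis.

Both forms are also skew for $(12)$. Thus the conjugate, commuting involutions $(12)$ and $(34)$ have the same $(-1)$--eigenspace, and therefore act in the same way. So $(12)(34)$ and its conjugates act trivially, and $(1234)=(13)(12)(34)$ acts as the transposition $(13)$, which is conjugate to $(34)$.
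\end{proof}

\section{The quantum group invariant}

\subsection{The quantum group and the functor $Q$}\label{functor}

We recall the standard facts needed to define $Q$, in the conventions of \cite{Th}. The quantum group $U_h$ is generated by the Cartan subalgebra and by elements $E_i,F_i$. The element $K_\lambda$ acts on the weight $\mu$ by $q^{(\lambda,\mu)}$, and $K_i=K_{\alpha_i}$. One has
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The weight modules that are free of finite rank over $\CC[[h]]$ form a ribbon category. Modulo $h$ its braiding and duality are those of $\g$--modules. The pivotal element is $K_{-2\rho}$, and the twist on a module of highest weight $\lambda$ is $q^{-(\lambda,\lambda+2\rho)}$. The $R$--matrix is $(1+\sum x_j\otimes y_j)\,q^{-(\cdot,\cdot)}$, with each $x_j$ of positive weight.

The module $L$ is the highest weight module with $L/hL=\g$ and the same character as $\g$; see \cite[Theorem 1.2]{G2} for its existence. The module maps $\beta\colon L\otimes L\to\CC[[h]]$ and $\gamma\colon L\otimes L\to L$ reduce to the form and the bracket of $\g$ (see Remark~\ref{exist}). Let $v\in L$ be a highest weight vector. Reduction modulo $h$ shows that $v$ generates $L$ under the $F_i$, and that only its multiples are killed by all the $E_i$. From the shape of the $R$--matrix, the braiding satisfies
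\begin{equation}\label{top}
v\otimes m\longmapsto q_1^{-\mu_1}\,m\otimes v\qquad\text{for $m\in L$ of weight $\mu$.}
\end{equation}

Let $\Inv_n$ be the module of invariant $n$--linear forms on $L$. An invariant form divisible by $h$ is $h$ times an invariant form, so $\Inv_n/h\Inv_n$ embeds in $\Inv_n^0$. Let $r$ be the rotation of $\Inv_n$ by one leg. It satisfies $r^n=1$ and reduces to the cyclic permutation. So $\Inv_n$ is the direct sum of the eigenspaces of $r$, and \emph{the rank of each eigenspace is at most its classical dimension}.

It follows that $\Inv_1=0$, and that $\Inv_2$ and $\Inv_3$ have rank one and are fixed by $r$. Hence the Reshetikhin--Turaev functor \cite{RT} defines a functor $Q$ on unoriented trivalent tangles. It sends $Y^*$ to $\gamma$, and $Y$ to the adjoint map $\gamma^*\colon L\to L\otimes L$. From now on we extend scalars to $\KK$.

\begin{lem}\label{local}
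The functor $Q$ is $1$ on the circle and does not depend on the framing. Moreover $Q(T^{\pm1}Y)=-Q(Y)$.
\end{lem}

\begin{proof}
As $q_1q_2q_3=1$, the supertrace of $K_{-2\rho}$ on $L$ is
\[
\sum_i(q_i^2+1+q_i^{-2})-\prod_i(q_i+q_i^{-1})=1 .
\]
The twist on $L$ is $1$, since $\omega+2\rho=(0,2,2)$ is orthogonal to $\omega$. So $Q(T)^2$ is the twist of $L\otimes L$, and it fixes $\gamma^*$ by naturality. Thus $Q(T)\gamma^*=\pm\gamma^*$, and the classical limit gives the sign.
\end{proof}

\subsection{The quantum Jacobi relation}

Write $\sim$ for the equivalence between linear combinations of tangles generated by changes of framing and by the local relation $T^{\pm1}Y\sim-Y$. On four-ended tangles, $r$ is the quarter turn. It exchanges $T$ with $T^{-1}$, the identity $1$ with $U$, and $H$ with $I$.

Consider a crossing with a chord joining two adjacent legs. Sliding one end of the chord through the crossing moves the chord to the next quadrant and twists its other end. So it changes the sign. This gives $X_\pm\sim-IT^{\pm1}\sim-T^{\pm1}I$ and $rX_\pm\sim-X_\mp$. Since also $TH\sim-H\sim HT$, we get
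\begin{equation}\label{J}
J\sim H-I\bigl(1+\tfrac12(T+T^{-1})\bigr),\qquad rJ\sim-J,\qquad TJ\sim JT.
\end{equation}

\begin{prop}\label{jacobi}
\begin{enumerate}
\item The algebra $\End_{U_h}(L\otimes L)$ is commutative.
\item $Q(Y^*Y)=0$. In particular $Q$ vanishes on the planar theta graph $\Theta$.
\item $Q(T)-Q(T^{-1})=\phi\,Q(J)$ for some $\phi\in\KK^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
We omit $Q$ from the notation, and identify the algebra with $\KK\otimes\Inv_4$. By Lemma~\ref{count}, the only eigenvalues of $r$ are $\pm1$, and the $(-1)$--eigenspace $W$ has dimension at most $2$. So the half turn $r^2$ is the identity. A half turn reverses products, which proves (1).

The space $W$ contains $T-T^{-1}$, $1-U$, $H-I$ and $J$. The element $T-T^{-1}$ is non-zero by \eqref{top}, and it kills $Y$. On the other hand $(1-U)Y=Y$, because $\Inv_1=0$. So $T-T^{-1}$ and $1-U$ form a basis of $W$.

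By Lemma~\ref{local}, both basis elements kill the cup $\KK\to L\otimes L$. Hence so does $H-I$. Now $H$ kills the cup because $\Inv_1=0$, and $I$ applied to the cup is the bubble $Y^*Y$ with one leg bent. This proves (2).

It follows that $HY=0$, and then \eqref{J} gives $JY=0$. So $J$ is a multiple of $T-T^{-1}$. It is not zero, since by \eqref{J} its classical limit agrees with that of $H$ on $\Lambda^2\g$. This proves (3).
\end{proof}

\subsection{Renormalization of $Q$}

We now construct the invariants. Their ring of values and their additivity are treated in Section~\ref{properties}.

\subsubsection{Proper knotted trivalent graphs}

Let $u$ be a vertex of $\Gamma\subset S^3$. The part of $\Gamma$ outside a small ball around $u$ is a tangle $\Gamma_u$ with three ends, well defined up to isotopy and rotation. As $\Inv_3$ has rank one and is fixed by $r$, the equation
\[
Q(\Gamma_u)=\cut\Gamma u\,Q(Y)
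\]
defines an invariant $\cut\Gamma u$ of the pair $(\Gamma,u)$. Any local relation satisfied by $Q$ may be applied to it away from $u$. Also
\begin{equation}\label{zero}
Q(\Gamma)=\cut\Gamma u\,Q(\Theta)=0\qquad\text{for every proper $\Gamma$.}
\end{equation}

\begin{proof}[Proof of existence and uniqueness in Theorem~\ref{graphs}]
We must show that $\cut\Gamma u=\cut\Gamma{u'}$ for any two vertices $u\ne u'$.

Suppose that an edge joins them. Shortening this edge presents $\Gamma$ as the closure of $GYY^*$ for some four-ended tangle $G$, with $\Gamma_u=GY$ and $\Gamma_{u'}=Y^*G$. By commutativity,
\[
\cut\Gamma u\,Q(H)=Q(GH)=Q(HG)=\cut\Gamma{u'}\,Q(H),
\]
and $Q(H)\neq0$. This settles the case where $u$ and $u'$ lie in the same connected component.

Otherwise we use induction on the number of components. Let $C$ be the component of $u'$. Replacing a crossing between $C$ and another component by a term of $J$ lowers the number of components. So by Proposition~\ref{jacobi}(3) and induction, switching such a crossing does not change $\cut\Gamma u-\cut\Gamma{u'}$. We may therefore assume that $C$ lies above the rest of $\Gamma$. Then $\Gamma_u$ and $\Gamma_{u'}$ each have a split proper closed part, and both numbers vanish by \eqref{zero}.
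\end{proof}

A local relation for $Q$ now holds for $\Qt$ whenever some vertex lies outside it. A proper graph has at least two vertices, so $\Qt$ respects $\sim$.

Let $\widehat J$ be the closure of $J$ in which each right end is joined to the corresponding left end. Since $rJ\sim-J$, this is equivalent to the opposite of the closure by a cup and a cap. So \eqref{J} gives $\widehat J\sim2\Theta-B$, where $B$ is the planar dumbbell. Clearly $\Qt(\Theta)=1$, and $\Qt(B)=0$ because $\Inv_1=0$. Hence
\begin{equation}\label{curl}
\Qt(\widehat J)=2.
\end{equation}

\subsubsection{Links}

Let $D$ be a link diagram, $x$ a crossing, and $D^x$ the diagram with $x$ switched. View $x$ as a copy of $T$, replace it by $J$, and call $j(D,x)$ the resulting value of $\Qt$. Since $rJ\sim-J$, this is well defined and $j(D^x,x)=-j(D,x)$.

\begin{proof}[Proof of existence and uniqueness in Theorem~\ref{links}]
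For crossings $x\ne y$, Proposition~\ref{jacobi}(3) shows that $j(D,x)-j(D^y,x)$ is $\phi$ times the value of $\Qt$ with $J$ inserted at both $x$ and $y$. This is symmetric in $x$ and $y$. So the sum of $j$ along a sequence of switches does not depend on their order. Hence there is a function $\Phi$ on the diagrams with a given projection, unique up to a constant, such that
\[
\Phi(D)-\Phi(D^x)=j(D,x).
\]
Order and orient the components, and choose a base point on each. A diagram is \emph{descending} if, when the components are traversed in order from their base points, each crossing is first met as an overpass. We fix the constant by asking that $\Phi=w$ on the descending diagram. That diagram represents a framed unlink, so $\Phi$ is the only candidate for $\Qt$. It remains to see that it is an invariant.

\emph{Base points.} Let $D$ be descending, and move a base point forward past a crossing $x$. If $x$ involves two components, $D$ stays descending. Otherwise the new descending diagram is $D^x$, and we need $j(D,x)=w(D)-w(D^x)=2\varepsilon$, where $\varepsilon$ is the sign of $x$. The crossing $x$ cuts its component into two loops. As $D$ is descending, one loop can be placed above $x$ and the other below it, each with a single extremum of height. The other components are split unknots. So, up to framing and split circles, inserting $J$ at $x$ gives $\varepsilon\widehat J$, and \eqref{curl} applies.

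\emph{Reidemeister moves.} Let $D$ and $D'$ differ by a move in a disc, and put $\delta=(\Phi-w)(D)-(\Phi-w)(D')$. Switching a crossing outside the disc in both diagrams does not change $\delta$, because the graphs that compute $j$ are isotopic up to framing.

For move I, put the base point on the curl or just before it, whichever makes its crossing descending. For moves II and III, keep the base points outside the disc. The strands in the disc are stacked in some order, and exchanging two consecutive ones does not change $\delta$. Indeed, for move II the change is computed by $JT^{-1}-T^{-1}J\sim0$. For move III the exchange is one switch in each diagram, and the third strand slides over or under $J$. In all cases we may therefore assume that $D$ and $D'$ are descending, and then $\delta=0$.

Thus $\Phi-w$ is an invariant of ordered, oriented, unframed links, and it vanishes on unlinks. Two choices of order and orientation give functions $\Phi$ that differ by a constant on each projection. They agree on any diagram of an unlink, so they are equal. We set $\Qt=\Phi$.
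\end{proof}

\begin{Rq}\label{exist}
The maps $\beta$ and $\gamma$ are part of the definition of $Q$. Their existence does not need a computer either. Over $\KK$, the dual of $L$ is simple of highest weight $\omega$, and this gives $\beta$.

In $L\otimes L$, the vectors of weight $\omega$ killed by $E_2$ and $E_3$ form a space of dimension $3$, by a count of characters. The operator $E_1$ sends them to the weight space of $(3,-1,-1)$, of dimension $2$. So there is a singular vector $x\neq0$ of weight $\omega$.

Suppose that the submodule generated by $x$ is not simple. Then it contains a singular vector $y$ of lower weight. The coproduct shows that $y$ has a non-zero component $v\otimes y'$, which therefore determines it. It also shows that $E_2y'=E_3y'=0$, since $\omega-\alpha_2$ and $\omega-\alpha_3$ are not weights of $L$. So $y'$ has weight $-\alpha_1$ or $-\omega$. In the first case $y$ is proportional to $F_1x$, but $E_1F_1x\ne0$ because $(\alpha_1,\omega)\neq0$. In the second case $y$ is proportional to the cup. But $\beta$ kills the submodule generated by $x$, and it is $1$ on the cup.

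So $x$ generates a copy of $L$. This gives $\gamma^*$, hence $\gamma$. By Lemma~\ref{count}, a multiple of $\gamma$ reduces to the bracket.
\end{Rq}

\section{Properties of the invariants}\label{properties}

\subsection{The ring of values}

Rescale the $E_i$ over $\KK$ so that $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})$. Let $M$ be the $A$--span of the vectors $F_{i_1}\cdots F_{i_k}v$. For $\lambda,\mu$ in the root lattice, $q^{(\lambda,\mu)}$ is a monomial in the $q_i$. So $M$ is finitely generated and stable under the $E_i$, $F_i$ and $K_i^{\pm1}$.

A vector $m\in L$ is determined by the coefficients of $v$ in the vectors $E_{j_1}\cdots E_{j_k}m$, and these lie in $A$ when $m\in M$. So elements of $M$ that are dependent over $\KK$ are dependent over the fraction field $\FF$ of $A$. Thus $\FF M$ is an $\FF$--form of $L$.

By the formula for $\Delta F_i$, the lattice $M\otimes M$ is generated under the $F_i$ by $v\otimes M$, and also by $M\otimes v$. The braiding commutes with the $F_i$, and by \eqref{top} it maps $v\otimes M$ onto $M\otimes v$. Hence
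\[
Q(T)(M\otimes M)=M\otimes M.
\]

For a prime element $p\in A$, the localization $A_p$ is a discrete valuation ring. So $A_pM$ has a basis of weight vectors, and one fixed basis serves for all but finitely many $p$. Each of $\gamma$ and $\gamma^*$ spans the solutions of a linear system over $\FF$. They can be rescaled independently, since replacing $(\beta,\gamma)$ by $(t\beta,s\gamma)$ multiplies $\gamma^*$ by $s/t$. As $A$ is factorial, we can normalize them so that for every $p$ the matrix of each has entries in $A_p$, not all divisible by $p$.

\begin{proof}[End of the proof of Theorem~\ref{graphs}]
Orient the edges of $\Gamma$ so that no vertex is a source or a sink. To do so, join every vertex to one auxiliary vertex and follow Euler circuits. Each vertex is now a merge or a split, and there are as many of one kind as of the other.

Cut at a merge $u$, and draw $\Gamma_u$ with all crossings and vertices directed from left to right. Then $Q(\Gamma_u)$ is a composite of tensor products of identities, of $Q(T)^{\pm1}$, $\gamma$ and $\gamma^*$, and of the evaluations and coevaluations between $L$ and $L^*$. The form $\beta$ no longer occurs. In a weight basis and its dual, the evaluations and coevaluations are diagonal, with monomial entries up to sign.

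So $Q(\Gamma_u)=\Qt(\Gamma)\gamma^*$ has entries in $A_p$. One entry of $\gamma^*$ is a unit of $A_p$. Hence $\Qt(\Gamma)\in\bigcap_pA_p=A$.
\end{proof}

The same presentation shows that rescaling $\beta$ and $\gamma$ multiplies the invariant of a graph with $2k$ vertices by $(s^2/t)^{k-1}$. The terms of $N_J$ have two vertices. So the link invariant does not depend on the normalization, and its values lie in $\frac12A$.

\begin{Rq}
If one wants $\beta$ and $\gamma$ to keep non-zero classical limits, one multiplies them by powers of $q_1^4-q_1^{-4}$, which has valuation $1$ in $h$. The values then still lie in the ring of \cite{PM}.

For irrational $\alpha$, the module $M$ and the maps above are determined by equations in the $q_i$ that do not involve $\alpha$. For a rational value of $\alpha$, let $p$ generate the kernel of the specialization of this generic ring. Then $A_pM/pA_pM$ is a highest weight module of dimension $17$, so it is the simple one. The braiding specializes by \eqref{top}, and $\gamma$ and $\gamma^*$ remain non-zero. So a single two variable Laurent polynomial gives $\Qt$ for all $\alpha$.
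\end{Rq}

\subsection{Additivity}

\begin{proof}[End of the proof of Theorem~\ref{links}]
By \eqref{zero} and Proposition~\ref{jacobi}(3), the value of $Q$ on a link is unchanged by crossing changes. So it is $1$. Since the circle has value $1$, a link cut open at one point is sent by $Q$ to the identity of $L$.

Consequently, in a disjoint union or connected sum of $N$ and $N'$, the value of $j$ at a crossing of $N$ is the same as in $N$ alone, and likewise for $N'$. Switching crossings in both reduces additivity to the case of framed unlinks. There $\Qt=w$, which is additive.
\end{proof}

\end{document}
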